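\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\into}{\int_{\Omega}}
\newcommand{\Ho}{H_0^1(\Omega)}
\newcommand{\Hloc}{H^1_{\mathrm{loc}}(\Omega)}
\newcommand{\DD}{\mathcal D(\Omega)}
\newcommand{\VV}{\mathcal V(\Omega)}
\newcommand{\KK}{\mathcal K}
\newcommand{\tA}{{}^t\!A}
\DeclareMathOperator{\dive}{div}

\title[A short proof for a strongly singular elliptic problem]
{A short proof of existence, stability and uniqueness
for a semilinear elliptic problem\\ with a strong singularity at $u=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
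Giachetti, Mart\'inez-Aparicio and Murat proved that the Dirichlet problem for
$-\dive A(x)Du=F(x,u)$, where $F\ge0$ may blow up arbitrarily fast at $u=0$, has a
nonnegative solution defined by transposition, that such solutions are strongly stable,
and that there is only one when $F$ is nonincreasing in $u$. We give a short
self-contained proof of these results, with the same hypotheses, the same notion of
solution and the same conclusions. It rests on two test functions, one living above a
level $k$ and the other below it. The second one shows that everything below the level
$k$ is $O(k)$, whatever the right-hand side.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf Position of the problem}

Let $\Omega\subset\mathbb R^N$ be any bounded open set and let $A$ be a bounded
coercive matrix field. We consider
\begin{equation}\label{P}
\begin{cases}
u\ge 0 & \text{in }\Omega,\\
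-\dive A(x)Du=F(x,u) & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $0\le F(x,s)\le h(x)/\Gamma(s)$ and $\Gamma$ is increasing with $\Gamma(0)=0$.
An example is $F(x,s)=f(x)(2+\sin\frac1s)e^{1/s}$. Solutions may have infinite
energy, so both the equation and the boundary condition need an interpretation.

\medskip
\noindent{\bf The result}

D.~Giachetti, P.J.~Mart\'inez-Aparicio and F.~Murat gave such an interpretation in
\cite{GMM}. Their main result has three parts: existence, strong stability with respect
to $F$, and uniqueness for nonincreasing $F$. We reprove all three
(Theorems~\ref{ex}, \ref{st} and \ref{un}), together with their comparison principle
(Proposition~\ref{cp}). No result on singular equations is assumed. As in \cite{GMM},
the strong maximum principle is not used.

\medskip
\noindent{\bf Literature}

For the classical theory see Crandall, Rabinowitz and Tartar \cite{CRT}, and Lazer and
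McKenna \cite{LM}, who exhibited solutions of infinite energy. A recent survey is
\cite{OP2}. For $F=f(x)s^{-\gamma}$, weak solutions were constructed by Boccardo and
Orsina \cite{BO}, and their uniqueness was studied by Boccardo and Casado-D\'iaz
\cite{BC} and, for the Laplacian, by Canino and Sciunzi \cite{CS}. The boundary
condition ``$(u-k)^+\in\Ho$ for all $k>0$'' goes back to Canino and Degiovanni
\cite{CD}. Oliva and Petitta \cite{OP} obtain existence and uniqueness with measure
data, for smooth domains, Lipschitz coefficients and singularities bounded by a power.

Two sequels to \cite{GMM} are closest to our subject. In \cite{GMM2} its authors give
equivalent forms of their definition. In \cite{CM} Casado-D\'iaz and Murat prove
existence, stability and uniqueness for quasilinear equations whose right-hand side may
change sign, with a notion of solution introduced for that setting.

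\medskip
\noindent{\bf Contributions of the present paper}

The proof in \cite{GMM} uses four a priori estimates, a passage to the limit in seven
steps, and a comparison argument in four steps. Its estimate for $T_k(u)=\min(u,k)$
has the form
\[
\|\varphi DT_k(u)\|_2\le C\big(k\|D\varphi\|_2+\|\varphi\|_\infty/\Gamma(k)\big),
\]
which blows up as $k\to0$. We test instead with $(k-u)^+\varphi^2$. The singular term
then has the favorable sign, and one computation gives both
\[
\|\varphi DT_k(u)\|_2\le Ck\|D\varphi\|_2
\qquad\text{and}\qquad
\int_{\{u\le k\}}F(x,u)\varphi^2\le Ck\|D\varphi\|_2^2,
\]
with $C$ depending only on $A$. The proof shortens in four ways.

\begin{itemize}
\item By the second inequality the singular terms are equi-integrable, and Vitali's
theorem passes to the limit in the equation. No separate study of the set $\{u=0\}$ is
needed. This replaces steps two to five of \cite[\S6.1]{GMM}.

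\item By the first inequality, strong convergence above each level implies all the other
strong convergences. This replaces the weighted energy identity and step seven of
\cite[\S6.1]{GMM}.

\item One identity for $(u_1-u_2-k)^+$ gives both the energy identity and the comparison
principle. An explicit formula shows that this function lies in $\Ho$. Thus the
regularity result of \cite[\S5.4]{GMM}, the test function built from $\Gamma$ in
\cite[\S7]{GMM} and the lemma of \cite[Appendix~A]{GMM} all become unnecessary.

\item No estimate is proved for the general test functions of the definition by
transposition, in contrast with \cite[\S5.3]{GMM}. They are recovered at the end, by
applying the same compactness and comparison statements to a linear problem.
\end{itemize}

The ingredients have precedents. Testing a supersolution with $(k-u)^+\varphi^2$ is the
classical computation of Caccioppoli and De~Giorgi \cite{DG}. Truncations of
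$(u_1-u_2-k)^+$ are used in \cite{CS}, where $u_2$ is first replaced by the solution of
an obstacle problem; that step is not needed here. Truncating the datum of a linear
problem is standard in the $L^1$ theory, see \cite{BG}. From \cite{GMM} we keep the
cut-off depending on $u$ in Proposition~\ref{above}, the splitting of the singular term at
a small level, the energy argument for the convergence of $(u_n-k)^+$, and the
approximation by Schauder's theorem. The use of squares and products as test functions,
and the idea of restating the definition with fewer test functions, are due to
\cite{GMM,GMM2}. We have not compared our argument line by line with \cite{GMM2} or
\cite{CM}, and we claim no priority over them for any single estimate or for the
equivalence of formulations. What we offer is the short route to the whole theorem.

\section{Assumptions}\label{sec:ass}

The following hypotheses, which are those of \cite{GMM}, hold throughout. The set
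$\Omega\subset\mathbb R^N$, $N\ge1$, is open and bounded. The measurable matrix $A$,
which need not be symmetric, satisfies for some $\alpha,M>0$
\begin{equation}\label{hA}
A(x)\xi\cdot\xi\ge\alpha|\xi|^2,\qquad |A(x)\xi|\le M|\xi|
\qquad\text{a.e. }x\in\Omega,\ \forall\xi\in\mathbb R^N.
\end{equation}
The function $F:\Omega\times[0,+\infty[\,\to[0,+\infty]$ satisfies
\begin{equation}\label{hF}
\begin{cases}
F(\cdot,s)\text{ is measurable for every }s\ge0,\\
F(x,\cdot):[0,+\infty[\,\to[0,+\infty]\text{ is continuous for a.e. }x,\\
F(x,s)\le h(x)/\Gamma(s)\text{ for a.e. $x$ and every }s>0.
\end{cases}
\end{equation}
Here $\Gamma\in C^1([0,+\infty[)$, $\Gamma(0)=0$ and $\Gamma'(s)>0$ for $s>0$. We only
use that $\Gamma$ is positive and nondecreasing on $]0,+\infty[$. Moreover
$0\le h\in L^r(\Omega)$, where $r=\frac{2N}{N+2}$ if $N\ge3$, $1<r<\infty$ if $N=2$, and
$r=1$ if $N=1$. By the inequalities of H\"older and Sobolev there is a constant $C_S$
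such that
\begin{equation}\label{sob}
\int_E h|y|\le C_S\|h\|_{L^r(E)}\|Dy\|_{L^2(\Omega)}
\qquad\forall y\in\Ho,\ \forall E\subset\Omega\text{ measurable}.
\end{equation}

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\DD=C_c^\infty(\Omega)$, and
\[
X=\Ho\cap L^\infty(\Omega),\qquad T_k(s)=\min(s,k),\qquad G_k(s)=(s-k)^+\qquad(k>0).
\]
The space $X$ is an algebra, and $\Ho$ is stable under $T_k$, $G_k$ and the positive
part. We set $0\cdot\infty=0$.

Vitali's theorem is used in the following form. If $g_n\ge0$ is bounded in
$L^1(\Omega)$, converges a.e.\ to $g$, and satisfies $\sup_n\int_Eg_n\to0$ as $|E|\to0$,
then $g\in L^1(\Omega)$ and $g_n\to g$ in $L^1(\Omega)$.

\section{Definition of a solution to problem \eqref{P}}

The first two subsections recall the framework of \cite[\S3]{GMM}.

\subsection{The space $\VV$ of test functions}
A function $v\in X$ belongs to $\VV$ if there are finitely many $\hat\varphi_i\in X$ and
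$\hat g_i\in L^2(\Omega)^N$, and some $\hat f\in L^1(\Omega)$, such that
$-\dive\tA Dv=\sum_i\hat\varphi_i(-\dive\hat g_i)+\hat f$ as distributions. Explicitly,
\begin{equation}\label{V}
\into ADy\cdot Dv=\sum_i\into\hat g_i\cdot D(\hat\varphi_iy)+\into\hat fy
\end{equation}
for every $y\in\DD$.

Identity \eqref{V} then holds for every $y\in X$, because $y$ is the limit, in $\Ho$ and
a.e., of a uniformly bounded sequence in $\DD$. (Compose an approximating sequence with
a fixed function of $C_c^\infty(\mathbb R)$ equal to the identity on
$[-\|y\|_\infty-1,\|y\|_\infty+1]$.)

\subsection{Definition of a solution}
Let $\KK$ be the set of nonnegative $u\in L^2(\Omega)\cap\Hloc$ such that
\[
G_k(u)\in\Ho\quad\text{and}\quad\varphi T_k(u)\in\Ho
\qquad\forall k>0,\ \forall\varphi\in X.
\]
Given $k>0$ and $v\in\VV$ together with a decomposition \eqref{V}, put for $u\in\KK$
\[
\Lambda_{v,k}(u)=\into ADG_k(u)\cdot Dv
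+\sum_i\into\hat g_i\cdot D(\hat\varphi_iT_k(u))+\into\hat f\,T_k(u).
\]

\begin{definition}[{\cite[Definition~3.6]{GMM}}]\label{def}
A \emph{solution} to \eqref{P} is a function $u\in\KK$ such that
\[
\into F(x,u)v<+\infty\qquad\text{and}\qquad\Lambda_{v,k}(u)=\into F(x,u)v
\]
for every nonnegative $v\in\VV$, every decomposition \eqref{V} and every $k>0$.
\end{definition}

Every nonnegative $w\in\Ho$ belongs to $\KK$, and \eqref{V} with $y=T_k(w)$ gives
\begin{equation}\label{finite}
\Lambda_{v,k}(w)=\into ADw\cdot Dv\qquad\forall w\in\Ho,\ w\ge0.
\end{equation}

\subsection{Testing with squares}
For $u\in\KK$ and $\varphi\in X$ the product rule gives
\begin{equation}\label{prod}
\varphi Du=D(\varphi T_k(u))-T_k(u)D\varphi+\varphi DG_k(u)\in L^2(\Omega)^N.
\end{equation}
We write $Lu=f$ to mean that $u\in\KK$, that $f:\Omega\to[0,+\infty]$ is measurable, and
that
\begin{equation}\label{sq}
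2\into\varphi\,ADu\cdot D\varphi=\into f\varphi^2\qquad\forall\varphi\in X.
\end{equation}
The left-hand side is finite by \eqref{prod}. Hence $f\varphi^2\in L^1(\Omega)$ for all
$\varphi\in X$, the function $f$ is finite a.e., and polarization gives
\begin{equation}\label{pol}
\into ADu\cdot D(\varphi\psi)=\into f\varphi\psi\qquad\forall\varphi,\psi\in X,
\end{equation}
with both integrands in $L^1(\Omega)$.

If $0\le g\in L^\infty(\Omega)$, we denote by $Sg\in\Ho$ the Lax--Milgram solution of
$-\dive AD(Sg)=g$. Testing with its negative part shows that $Sg\ge0$. Therefore
$L(Sg)=g$.

\begin{lemma}\label{easy}
Every solution $u$ to \eqref{P} satisfies $Lu=F(x,u)$.
\end{lemma}

\begin{proof}
Let $\varphi\in X$, $\hat g=2\,\tA D\varphi$ and $\hat f=-\hat g\cdot D\varphi$. For
every bounded $y\in\Hloc$,
\[
ADy\cdot D(\varphi^2)=\hat g\cdot D(\varphi y)+\hat fy\qquad\text{a.e. in }\Omega.
\]
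Taking $y\in\DD$ shows that $\varphi^2\in\VV$. Taking $y=T_k(u)$ shows that
$\Lambda_{\varphi^2,k}(u)$ is the left-hand side of \eqref{sq}.
\end{proof}

The converse is Proposition~\ref{conv} below.

\section{Statements of the existence, stability and uniqueness results}

These are Theorems 4.1, 4.2 and 4.3 of \cite{GMM}. The assumptions are those of
Section~\ref{sec:ass}, and ``solution'' always refers to Definition~\ref{def}.

\begin{theorem}[Existence]\label{ex}
Problem \eqref{P} has a solution.
\end{theorem}

\begin{theorem}[Stability]\label{st}
Let $F_n$ and $F$ satisfy \eqref{hF} with the same $h$ and $\Gamma$. Suppose that, for
a.e.\ $x\in\Omega$,
\begin{equation}\label{Fn}
F_n(x,s_n)\to F(x,s)\quad\text{whenever }s_n\to s\text{ in }[0,+\infty[.
\end{equation}
Let $u_n$ be any solution to \eqref{P} with $F_n$ in place of $F$. Then there is a
solution $u$ to \eqref{P} such that, along a subsequence,
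\begin{equation}\label{cv}
\begin{cases}
u_n\to u\ \text{ strongly in $L^2(\Omega)$ and in $\Hloc$, and a.e. in $\Omega$},\\
G_k(u_n)\to G_k(u)\ \text{ strongly in }\Ho\quad\forall k>0,\\
\varphi T_k(u_n)\to\varphi T_k(u)\ \text{ strongly in }\Ho
\quad\forall k>0,\ \forall\varphi\in X.
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}[Uniqueness]\label{un}
If $F(x,\cdot)$ is nonincreasing for a.e.\ $x$, then \eqref{P} has only one solution.
\end{theorem}

\section{A priori estimates}

This section concerns the linear relation $Lu=f$. The function $F$ plays no role in it.

\subsection{Above a level}

\begin{proposition}\label{above}\leavevmode
\begin{itemize}
\item[(i)] If $Lu_1=f_1$, $Lu_2=f_2$ and $f_1\le f_2$ a.e.\ on $\{u_1>u_2\}$, then
$u_1\le u_2$ a.e.
\item[(ii)] If $Lu=f$, then
\begin{equation}\label{energy}
\into ADG_k(u)\cdot DG_k(u)=\into fG_k(u)\qquad\forall k>0.
\end{equation}
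\end{itemize}
\end{proposition}

\begin{proof}
Let $Lu_1=f_1$, $Lu_2=f_2$, $k>0$ and $w=(u_1-u_2-k)^+$. The function
$\theta=T_1\big(\frac2kG_{k/2}(u_1)\big)$ belongs to $X$, is nonnegative, and equals $1$
on $\{u_1>k\}$. We have
\[
w=\big(G_k(u_1)-G_k(u_2)-\theta T_k(u_2)\big)^+ .
\]
Indeed, on $\{u_1>k\}$ the bracket equals $u_1-k-u_2$, and elsewhere both sides vanish.
The three terms in the bracket lie in $\Ho$ by the definition of $\KK$, so $w\in\Ho$.

For $m>0$, the function $T_m(w)=\theta\,T_m(w)$ is therefore a product of two elements
of $X$. Its gradient is $D(u_1-u_2)$ on $\{0<w<m\}$ and $0$ elsewhere. Using it in
\eqref{pol} for $u_1$ and for $u_2$, and subtracting, we get
\begin{equation}\label{diff}
\into ADT_m(w)\cdot DT_m(w)=\into(f_1-f_2)T_m(w).
\end{equation}
Under the hypothesis of (i) the right-hand side is nonpositive. Then $w=0$, that is,
$u_1\le u_2+k$, and $k>0$ is arbitrary. For (ii), take $(u_1,f_1)=(u,f)$ and
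$(u_2,f_2)=(0,0)$ in \eqref{diff}, and let $m\to\infty$ by monotone convergence.
\end{proof}

\subsection{Below a level}

\begin{proposition}\label{below}
If $Lu=f$, then for all $k>0$ and $\varphi\in X$
\begin{align}
\|\varphi DT_k(u)\|_2&\le\frac{2M}{\alpha}\,k\,\|D\varphi\|_2,\label{grad}\\
\int_{\{u\le k\}}f\varphi^2&\le\frac{4M^2}{\alpha}\,k\,\|D\varphi\|_2^2.\label{mass}
\end{align}
\end{proposition}

\begin{proof}
Put $a=\|\varphi DT_k(u)\|_2$, which is finite by \eqref{prod}, and $b=\|D\varphi\|_2$.
The function $\psi=(k-u)^+\varphi=k\varphi-\varphi T_k(u)$ belongs to $X$, so
\eqref{pol} gives
\begin{align*}
0\le\into f\,(k-u)^+\varphi^2
&=2\into(k-u)^+\varphi\,ADT_k(u)\cdot D\varphi-\into\varphi^2ADT_k(u)\cdot DT_k(u)\\
&\le 2Mk\,ab-\alpha a^2\le\frac{M^2k^2b^2}{\alpha}.
\end{align*}
In particular $\alpha a^2\le2Mk\,ab$, which yields \eqref{grad}. The same chain with
$2k$ in place of $k$ yields \eqref{mass}, because $(2k-u)^+\ge k$ on $\{u\le k\}$.
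\end{proof}

\section{Proofs of the Stability Theorem and of the Existence Theorem}

\subsection{Compactness}

\begin{proposition}\label{comp}
Let $Lu_n=f_n$, and assume that
\begin{equation}\label{bound}
f_n\le h/\Gamma(k)\quad\text{a.e. on }\{u_n>k\},\qquad\forall n,\ \forall k>0.
\end{equation}
Then a subsequence of $u_n$ converges a.e.\ to some $u\in\KK$. If, along this
subsequence, $f_n$ converges a.e.\ to some $f:\Omega\to[0,+\infty]$, then $Lu=f$ and
\eqref{cv} holds.
\end{proposition}

\begin{proof}
Throughout the proof, $k>0$ and $\varphi\in X$ are arbitrary.

\smallskip
\noindent{\bf First step: weak convergence.}
By \eqref{energy}, \eqref{bound} and \eqref{sob},
\[
\|DG_k(u_n)\|_2\le\frac{C_S\|h\|_r}{\alpha\,\Gamma(k)}.
\]
By \eqref{grad}, $\varphi T_k(u_n)$ is bounded in $\Ho$ as well. Hence
$u_n=T_1(u_n)+G_1(u_n)$ is bounded in $\Hloc$, and by Rellich's theorem a subsequence
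converges a.e.\ to a nonnegative $u\in\Hloc$. A bounded sequence in $\Ho$ which converges
a.e.\ converges weakly to the same limit. So, without further extraction,
\[
G_k(u_n)\rightharpoonup G_k(u)\quad\text{and}\quad
\varphi T_k(u_n)\rightharpoonup\varphi T_k(u)\qquad\text{weakly in }\Ho.
\]
Since also $u\le1+G_1(u)\in L^2(\Omega)$, we have $u\in\KK$. By dominated convergence
$T_k(u_n)D\varphi\to T_k(u)D\varphi$ in $L^2(\Omega)^N$, so \eqref{prod} shows that
$\varphi Du_n\rightharpoonup\varphi Du$ weakly in $L^2(\Omega)^N$.

\smallskip
\noindent{\bf Second step: the equation.}
Assume now that $f_n\to f$ a.e. For every measurable $E\subset\Omega$, \eqref{mass} and
\eqref{bound} give
\[
\int_Ef_n\varphi^2\le\frac{4M^2}{\alpha}\,k\,\|D\varphi\|_2^2
+\frac{\|\varphi\|_\infty^2}{\Gamma(k)}\int_Eh .
\]
The right-hand side does not depend on $n$, and it is small if we choose first $k$ and
then $|E|$ small. By Vitali's theorem $f_n\varphi^2\to f\varphi^2$ in $L^1(\Omega)$. We
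can thus pass to the limit in \eqref{sq}, and $Lu=f$.

\smallskip
\noindent{\bf Third step: strong convergence.}
Since $f$ is finite a.e., $f_nG_k(u_n)\to fG_k(u)$ a.e. By \eqref{bound} and \eqref{sob},
\[
\int_Ef_nG_k(u_n)\le\frac{C_S}{\Gamma(k)}\|h\|_{L^r(E)}\|DG_k(u_n)\|_2,
\]
so Vitali's theorem applies again. Then \eqref{energy}, written for $u_n$ and for $u$,
gives
\[
\into ADG_k(u_n)\cdot DG_k(u_n)\to\into ADG_k(u)\cdot DG_k(u).
\]
As $(\into ADy\cdot Dy)^{1/2}$ is an equivalent Hilbert norm on $\Ho$, the weak
convergence of $G_k(u_n)$ is strong.

Now write $u_n-u=(G_k(u_n)-G_k(u))+(T_k(u_n)-T_k(u))$, and apply \eqref{grad} to $u_n$
and to $u$. We obtain
\[
\limsup_n\|u_n-u\|_2\le k|\Omega|^{1/2},\qquad
\limsup_n\|\varphi D(u_n-u)\|_2\le\frac{4M}{\alpha}\,k\,\|D\varphi\|_2 .
\]
Since $k$ is arbitrary, both upper limits are zero. With $\varphi\in\DD$ this gives the
first line of \eqref{cv}. The last line follows from \eqref{prod}, in which the three
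other terms now converge strongly in $L^2(\Omega)^N$.
\end{proof}

\subsection{From squares to the whole of $\VV$}

\begin{proposition}\label{conv}
If $Lu=F(x,u)$, then $u$ is a solution to \eqref{P}.
\end{proposition}

\begin{proof}
Let $f=F(x,u)$ and $w_n=S(T_n(f))\in\Ho$, so that $Lw_n=T_n(f)$. By
Proposition~\ref{above}(i), $w_n\le u$. Hence on $\{w_n>k\}$ we have $u>k$, and so
$T_n(f)\le h/\Gamma(k)$. By Proposition~\ref{comp}, a subsequence of $w_n$ converges in
the sense of \eqref{cv} to some $w$ with $Lw=f$. Proposition~\ref{above}(i), applied in
both directions, gives $w=u$.

Fix $k>0$ and a nonnegative $v\in\VV$, with any decomposition \eqref{V}. Each term of
$\Lambda_{v,k}$ passes to the limit under \eqref{cv}, the last one by dominated
convergence. By \eqref{finite} and monotone convergence,
\[
\Lambda_{v,k}(u)=\lim_n\Lambda_{v,k}(w_n)=\lim_n\into ADw_n\cdot Dv
=\lim_n\into T_n(f)\,v=\into fv .
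\]
In particular the last integral is finite.
\end{proof}

\subsection{Proof of the Stability Theorem \ref{st}}
Let $f_n=F_n(x,u_n)$. By Lemma~\ref{easy} we have $Lu_n=f_n$, and \eqref{bound} follows
from \eqref{hF}. Proposition~\ref{comp} provides a subsequence converging a.e.\ to some
$u\in\KK$. Hypothesis \eqref{Fn} passes to subsequences (complete the sequence $s_n$ with
the value $s$), so $f_n\to F(x,u)$ a.e. The same proposition then gives \eqref{cv} and
$Lu=F(x,u)$. By Proposition~\ref{conv}, $u$ is a solution. \qed

\subsection{Proof of the Existence Theorem \ref{ex}}
The functions $F_n=T_n(F)$ satisfy \eqref{hF} with the same $h$ and $\Gamma$. They also
satisfy \eqref{Fn}, since $a_n\to a$ in $[0,+\infty]$ implies $\min(a_n,n)\to a$.

For fixed $n$, the map $z\mapsto S(F_n(x,z^+))$ is continuous from $L^2(\Omega)$ to
itself, by dominated convergence. Its range is bounded in $\Ho$, hence relatively compact
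in $L^2(\Omega)$. By Schauder's theorem it has a fixed point $u_n$. Then $u_n\ge0$ and
$Lu_n=F_n(x,u_n)$, so $u_n$ is a solution for $F_n$ by Proposition~\ref{conv}.
Theorem~\ref{st} now yields a solution for $F$. \qed

\section{Comparison Principle and proof of the Uniqueness Theorem}

\begin{proposition}[Comparison Principle]\label{cp}
Let $F_1$ and $F_2$ satisfy \eqref{hF}, each with its own $h$ and $\Gamma$. Assume that
$F_1(x,s)\le F_2(x,s)$ for a.e.\ $x$ and all $s\ge0$, and that one of the two functions is
nonincreasing in $s$. If $u_1$ and $u_2$ are corresponding solutions to \eqref{P}, then
$u_1\le u_2$ a.e.\ in $\Omega$.
\end{proposition}

\begin{proof}
Let $F_j$ be the nonincreasing one. Almost everywhere on $\{u_1>u_2\}$,
\[
F_1(x,u_1)\le F_j(x,u_1)\le F_j(x,u_2)\le F_2(x,u_2).
\]
Lemma~\ref{easy} and Proposition~\ref{above}(i) give $u_1\le u_2$.
\end{proof}

\begin{proof}[Proof of the Uniqueness Theorem \ref{un}]
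Apply Proposition~\ref{cp} with $F_1=F_2=F$, and then exchange the two solutions.
\end{proof}

\end{document}
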